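\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\GK}{\mathrm{GKdim}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tX}{\mathtt{X}}

\begin{document}

\title[Multiplicities in generalized Verma modules]
{Multiplicities in generalized Verma modules induced from arbitrary simple modules}
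\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rough structure of the generalized Verma module induced
from an arbitrary simple module, for every semi-simple complex Lie algebra,
every parabolic subalgebra and every central character. For holonomic
inducing modules and regular integral central characters, we also give an
algorithm of Kazhdan--Lusztig type for all composition multiplicities.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Let $\fg$ be a semi-simple complex Lie algebra and $\fp$ a parabolic
subalgebra with Levi factor $\fl$. A simple $\fl$-module $V$ gives rise to
the generalized Verma module $\Delta(V)=U(\fg)\otimes_{U(\fp)}V$, which has
a unique simple quotient $L(V)$. The multiplicity problem asks for the numbers
$[\Delta(V):L(V')]$. For highest weight modules, it is solved by the
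Kazhdan--Lusztig theorem. In general, simple $\fl$-modules are not classified,
and the tensor product of $V$ with a finite dimensional module can have
infinite length, see \cite{St}. This led Khomenko and Mazorchuk \cite{KhM}
to study the {\em rough structure} of $\Delta(V)$. It consists of the
multiplicities for those $V'$ whose primitive quotient has the same
Gelfand--Kirillov dimension as that of $V$.

The earlier results, recalled in Subsection~\ref{s3.4}, are of three kinds:
\begin{itemize}
\item all multiplicities are known for special families of $V$, such as
Whittaker modules;
\item the rough structure is known if $V$ has minimal annihilator;
\item the rough structure is known in type $A$, by a theorem of Mazorchuk
and Stroppel \cite{MS}.
\end{itemize}
As far as we know, the problem has remained open in the other types.

Our main result, Theorem~\ref{thmA}, gives the rough structure with no
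assumption on $\fg$, $\fp$ or $V$. Each multiplicity is a finite sum of
products of two factors. The first factor is a multiplicity in category
$\mathcal{O}$ which depends only on the annihilator of $V$. The second
factor does not involve $\fg$: it is a multiplicity in the socle of the
bimodule $\cL(V,V')$ of adjointly finite linear maps from $V$ to $V'$.
It is bounded in terms of the annihilator of $V$, and it amounts to a
relabeling if Kostant's problem for $V$ has positive answer, see
Corollary~\ref{cor1}. It cannot be dropped in general. In
Subsection~\ref{s5.6} we give two modules with the same annihilator for
which the rough structures differ.

Our proof uses a functor also considered by Mackaay, Mazorchuk and Miemietz, see
\cite[Subsection~7.2]{MMM}. They compare two birepresentations of projective
functors, one generated by the primitive quotient and one generated by the
simple module. Kostant's problem asks whether the comparison functor between
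them is an equivalence. Their classification for fully commutative
permutations shows that it often is not. We prove that, modulo modules with
smaller primitive quotients, the comparison functor is nevertheless always
exact and always preserves semi-simplicity. These two properties suffice to
transport multiplicities. Apart from this functor, the proof uses:
\begin{itemize}
\item the Bernstein--Gelfand description of Harish-Chandra bimodules, see \cite{BG};
\item Losev's semi-simplicity theorem for these bimodules, see \cite{Lo};
\item a Perron--Frobenius argument from $2$-representation theory, adapted
from \cite{KMMZ} and \cite{CSZ}.
\end{itemize}

In Section~\ref{s5} we go beyond the rough structure. For holonomic $V$ and
regular integral central character, Theorem~\ref{thmB} computes {\em all}
multiplicities by a finite recursion. Its only input is the action of
wall-crossing functors of $\fl$ on the Grothendieck group. The proof is
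geometric and relies on Mochizuki's decomposition theorem \cite{Mo}.

\section{Harish-Chandra bimodule preliminaries}\label{s2}

\subsection{Setup}\label{s2.1}

The ground field is $\mathbb{C}$. Fix a Cartan subalgebra $\mathfrak{h}$ and a
Borel subalgebra $\mathfrak{b}\supset\mathfrak{h}$ of $\fg$. Let
$\fp=\fl\oplus\fn$ contain $\mathfrak{b}$, with $\mathfrak{h}\subset\fl$, and
let $\fp_-=\fl\oplus\fn_-$ be the opposite parabolic subalgebra. Fix a central
element $\mathtt{z}\in\fl$ with positive integer eigenvalues on $\fn$. Set
$U=U(\fl)$. The letter $E$ always denotes a finite dimensional semi-simple
$\fl$-module.

For $\mu\in\mathfrak{h}^*$, we write $\Delta_\fl(\mu)$ and $L_\fl(\mu)$ for
the Verma and the simple $\fl$-module with highest weight $\mu$, and $L(\mu)$
for the simple $\fg$-module. Recall that all endomorphisms of any simple
$\fl$-module are scalar. For an $\fl$-module $M$, set
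\[
d(M)=\GK\,(U/\Ann_U M),\qquad d(0)=-\infty.
\]
For a bimodule, $d$ refers to the left action.

\subsection{Harish-Chandra bimodules}\label{s2.2}

By a Harish-Chandra bimodule we mean a finitely generated $U$-$U$-bimodule on
which the adjoint action of $\fl$ is locally finite and semi-simple. We use the
following standard facts, see \cite[Kapitel~6, 7 and 10]{Ja}.
\begin{itemize}
\item A Harish-Chandra bimodule $Y$ is finitely generated on each side. If $J$ is
its right annihilator, then $Y$ is a quotient of some $E\otimes U/J$. The
Gelfand--Kirillov dimension of $Y$, on either side, is $d(Y)=\GK\,U/J$.
\item If $Y$ is killed on one side by a primitive ideal, then it has finite
length. Both annihilators of a simple $Y$ are primitive, and only finitely many
simple $Y$ have a given pair of annihilators.
\item If $I$ is primitive and $I\subsetneq J$, then $\GK\,U/J<\GK\,U/I$.
\end{itemize}
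The first fact gives $d(E\otimes M)\leq d(M)$, for any $\fl$-module $M$. Since
$Y\otimes_U M$ is a quotient of some $E\otimes M$, we also have
\begin{equation}\label{eq1}
d(Y\otimes_U M)\leq\min\{d(Y),d(M)\},\qquad \GK\,(Y\otimes_U M)\leq\GK\,M.
\end{equation}

For $\fl$-modules $M$ and $N$, let $\cL(M,N)$ be the bimodule of adjointly
finite linear maps from $M$ to $N$. For a Harish-Chandra bimodule $Y$, we have
\begin{equation}\label{eq2}
\Hom_{U\text{-}U}(Y,\cL(M,N))\cong\Hom_U(Y\otimes_U M,N).
\end{equation}

\subsection{Simple bimodules}\label{s2.3}

Let $I$ be a primitive ideal of $U$. Choose $\nu\in\mathfrak{h}^*$ such that
$\Delta_\fl(\nu)$ is projective in category $\mathcal{O}$ for $\fl$ and has the
same central character as $U/I$. The functor $\cL(\Delta_\fl(\nu),{}_-)$ is exact
on this category. For $\mu$ such that $\mu-\nu$ is integral for $[\fl,\fl]$, set
\[
Y_\mu=\cL(\Delta_\fl(\nu),L_\fl(\mu)).
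\]
By \cite[Section~5]{BG}, see also \cite[Kapitel~6]{Ja}, the non-zero $Y_\mu$
form a complete and irredundant list of simple Harish-Chandra bimodules with
this right central character. The left annihilator of a non-zero $Y_\mu$ is
$\Ann_U L_\fl(\mu)$.

The algebra $U/I$ is prime and has finite length as a bimodule, so it has a
unique minimal non-zero ideal. We define the weight $\lambda=\lambda(I)$ by
requiring that this ideal is isomorphic to $Y_\lambda$. Note that
$\Ann_U L_\fl(\lambda)=I$.

\subsection{A result of Losev}\label{s2.4}

Let $I_1$ and $I_2$ be primitive ideals with $\GK\,U/I_1=\GK\,U/I_2=\delta$.
Consider the category of Harish-Chandra bimodules $Y$ with $I_1Y=0=YI_2$. Denote
by $\cA(I_1,I_2)$ its quotient by the Serre subcategory of all $Y$ with
$d(Y)<\delta$. We need the following consequence of the theory of finite
$W$-algebras, see \cite[Theorem~1.3.1 and Corollary~1.3.2]{Lo}.

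\begin{theorem}[Losev]\label{thmL}
The category $\cA(I_1,I_2)$ is semi-simple.
\end{theorem}

The result is stated in \cite{Lo} for semi-simple Lie algebras. It applies here
because the center of $\fl$ acts by scalars on each side.

\section{Generalized Verma modules}\label{s3}

\subsection{Induction and coinduction}\label{s3.1}

By the {\em components} of a module we mean the eigenspaces of $\mathtt{z}$.
Let $M$ be an $\fl$-module on which $\mathtt{z}$ acts by a scalar. Inflating $M$
to $\fp$, set $\Delta(M)=U(\fg)\otimes_{U(\fp)}M$. Inflating $M$ to $\fp_-$, let
$\nabla(M)$ be the sum of all components of $\Hom_{U(\fp_-)}(U(\fg),M)$.

Both functors are exact, and each of their components has the form
$M\mapsto E\otimes M$. There is a unique $\fg$-homomorphism
$\Delta(M)\to\nabla(M)$ which is the identity on the top component $M$. Denote its
image by $L(M)$. If $M$ is simple, then $L(M)$ is the unique simple quotient of
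$\Delta(M)$. In particular, $L(L_\fl(\mu))=L(\mu)$. If $M$ is a bimodule, then
$\Delta(M)$, $\nabla(M)$ and $L(M)$ are $U(\fg)$-$U$-bimodules.

\subsection{Rough structure}\label{s3.2}

For a module $N$ and a simple module $L$, let $[N:L]$ be the supremum, over all
finite filtrations of $N$, of the number of subquotients isomorphic to $L$.
This number is additive on short exact sequences.

Let $V$ be a simple $\fl$-module. Every simple subquotient of $\Delta(V)$ is
isomorphic to $L(V')$, where $V'$ is its top component, and $d(V')\leq d(V)$.
The {\em rough structure} of $\Delta(V)$ is the collection of the numbers
$[\Delta(V):L(V')]$ with $d(V')=d(V)$. We call their sum the {\em rough length}.
Any simple submodule or quotient $V'$ of $E\otimes V$ satisfies $d(V')=d(V)$,
by adjunction. Hence this definition covers the multiplicities studied in
\cite{KhM,MS}.

\subsection{Kostant's problem and the comparison functor}\label{s3.3}

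Let $I=\Ann_U V$. The module $V$ is {\em Kostant positive} if
$U/I=\cL(V,V)$, see \cite{Jo}. The {\em comparison functor} sends a
Harish-Chandra bimodule $Y$ with $YI=0$ to $Y\otimes_U V$. It maps $E\otimes U/I$
to $E\otimes V$. By \eqref{eq2} and adjunction, it is fully faithful on these
objects exactly when $V$ is Kostant positive. This is the reformulation from
\cite[Subsection~7.2]{MMM}, written for an arbitrary simple module.

\subsection{Known results on the multiplicity problem}\label{s3.4}

The following results are the closest to ours.
\begin{itemize}
\item If $V$ is a highest weight module, then $\Delta(V)$ lies in category
$\mathcal{O}$, and its multiplicities are given by Kazhdan--Lusztig
polynomials, see \cite{BB,So}. For a recent study of these modules, see \cite{MSr}.
\item For Whittaker modules, see Mili{\v c}i{\'c}--Soergel \cite{MiSo} and
Backelin \cite{Ba}. Romanov \cite{Ro} gave a geometric proof which uses
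Mochizuki's theorem.
\item The rough structure is described in \cite{KhM} for $V$ with minimal
annihilator, and in \cite{MS} in type $A$. Both papers use equivalences of
categories in the style of \cite{MiSo}, which need Kostant positive modules
as input.
\item The socle of $E\otimes V$ is studied in \cite{CCM} in type $A$, and in
\cite{MMM2} for holonomic $V$ in any type.
\end{itemize}

\section{Main result}\label{s4}

\subsection{Formulation of the main result}\label{s4.1}

Throughout this section, $V$ is a simple $\fl$-module, $I=\Ann_U V$ and
$\delta=d(V)$. The weight $\lambda$ and the bimodules $Y_\mu$ are those attached
to $I$ in Subsection~\ref{s2.3}.

\begin{theorem}\label{thmA}
The module $\Delta(V)$ has finite rough length. For every simple $\fl$-module
$V'$ with $d(V')=d(V)$, we have
\begin{equation}\label{eq3}
[\Delta(V):L(V')]=\sum_\mu\,[\Delta(L_\fl(\lambda)):L(\mu)]\cdot
\dim\Hom_{U\text{-}U}\big(Y_\mu,\cL(V,V')\big).
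\end{equation}
\end{theorem}

The sum runs over the finitely many $\mu$ for which the first factor is
non-zero. That factor is obtained by expanding $L_\fl(\lambda)$ in Verma modules
and applying the Kazhdan--Lusztig theorem, first for $\fl$ and then for $\fg$.

For example, let $W_\fl\subset W$ be the Weyl groups, $w_\fl$ the longest element
of $W_\fl$, and $\tX$ the set of shortest representatives in $W_\fl\backslash W$.
Suppose that $\Delta(V)$ has the central character of the trivial module. Then
$\nu=x\cdot0$ and $\lambda=ux\cdot0$ for the dot-action, where $x\in\tX$ and
$u\in W_\fl$ is the Duflo involution attached to $I$. For $\mu=y\cdot 0$, the
first factor equals
\[
\sum_{w\in W_\fl}(-1)^{\ell(w)-\ell(u)}P_{w_\fl w,w_\fl u}(1)\,P_{wx,y}(1).
\]

Theorem~\ref{thmA} is proved in Subsection~\ref{s4.4}.

\subsection{Auxiliary lemmata}\label{s4.2}

Call a module or bimodule $M$ {\em small} if $d(M)<\delta$. Small modules form
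a Serre subcategory which is stable under all functors $E\otimes{}_-$.

\begin{lemma}\label{lem1}
Let $Y$ be a simple Harish-Chandra bimodule with $d(Y)=\delta$, and let $B$ be
the quotient of $U$ by its right annihilator. Using homomorphisms of right
$B$-modules, set $Y^\vee=\Hom_B(Y,B)$ and $T=\End_B(Y)$. Let
\[
m:Y\otimes_BY^\vee\to T,\qquad m(y\otimes\varphi)(y')=y\varphi(y').
\]
Then $Y^\vee$ and $T$ are Harish-Chandra bimodules. The ideal
$J=\{u\in U:u\cdot\mathrm{id}_Y\in\mathrm{Im}\,m\}$ satisfies $\GK\,U/J<\delta$
and kills both the kernel and the cokernel of $m$.
\end{lemma}

\begin{proof}
A surjection $E\otimes B\to Y$ embeds $Y^\vee$ and $T$ into the Harish-Chandra
bimodules $\Hom_B(E\otimes B,B)$ and $\Hom_B(E\otimes B,Y)$. This proves the
first claim and shows that the ring $T$ is left noetherian.

The torsion submodule of the right $B$-module $Y$ is a subbimodule of
Gelfand--Kirillov dimension less than $\delta$, so it is zero. As $B$ is prime
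and noetherian, $Y$ embeds into a free $B$-module, see \cite[Section~3.4]{MR}.
Let $t,t'\in T$ be non-zero. Choose $y'\in Y$ and $\varphi\in Y^\vee$ with
$\varphi(t'(y'))\neq0$. The $B$-module $t(Y)$ is faithful, being a non-zero
submodule of a free module. So $t(y)\varphi(t'(y'))\neq0$ for some $y$, and hence
$t\circ m(y\otimes\varphi)\circ t'\neq0$. Thus $T$ is prime and its ideal
$T_0=\mathrm{Im}\,m$ is non-zero.

By Goldie's theorem, $T_0$ contains a regular element $c$. We have $Tc\cong T$ as
left $U$-modules, so additivity of the Bernstein multiplicity gives
$\GK\,T/Tc<\delta$. Therefore the Harish-Chandra bimodule $T/T_0$ is small. Its
left annihilator is $J$.

Finally, for $k\in Y\otimes_BY^\vee$, we have
$m(y\otimes\varphi)\cdot k=y\otimes(\varphi\circ m(k))$. Hence $T_0$, and with it
$J$, kills the kernel of $m$.
\end{proof}

\begin{lemma}\label{lem2}
Let $I_2$ be a primitive ideal with $\GK\,U/I_2=\delta$ and $Y$ a Harish-Chandra
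bimodule with $YI_2=0$. Then $\Tor_1^{U/I_2}(Y,M)$ is small, for every
$U/I_2$-module $M$.
\end{lemma}

\begin{proof}
By the long exact sequence, we may assume that $Y$ is simple. The claim is clear
if $Y$ is small. Otherwise the right annihilator of $Y$ is $I_2$. The elements of
the ideal $J$ from Lemma~\ref{lem1} then act on $Y$ by endomorphisms which factor
through free $U/I_2$-modules. So they act as zero on $\Tor_1$.
\end{proof}

Recall that a fusion category is a semi-simple rigid $\mathbb{C}$-linear monoidal
category with finite dimensional morphism spaces, finitely many simple objects
and simple unit $\mathbf{1}$. We write $Z^\vee$ for the dual such that
$Z^\vee\otimes{}_-$ is left adjoint to $Z\otimes{}_-$. The next lemma adapts
arguments from \cite{KMMZ,CSZ}, see also \cite{Sk} for Hopf algebras. We give a
proof because morphism spaces in our module category are not known in advance to
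be finite dimensional.

\begin{lemma}\label{lem3}
Let a fusion category $\cA$ act by exact $\mathbb{C}$-linear functors on an
essentially small $\mathbb{C}$-linear abelian category whose objects have finite
length. Let $M$ be a simple object with $\End(M)=\mathbb{C}$. Then $Z\otimes M$ is
semi-simple, for all $Z\in\cA$.
\end{lemma}

\begin{proof}
Call a simple object $N$ {\em scalar} if $\End(N)=\mathbb{C}$. In this case every
simple subobject $N'$ of $Z\otimes N$ is scalar as well. Indeed, the space
$\Hom(N',Z\otimes N)\cong\Hom(Z^\vee\otimes N',N)$ is non-zero and finite
dimensional, and it is a module over the division algebra $\End(N')$.

Let $G$ be the direct sum of all $Z\otimes M$, for $Z$ simple. Let $\cC$ be the
category of subquotients of finite direct sums of copies of $G$. It is abelian
and stable under $\cA$. We will show that every scalar $N\in\cC$ is injective
in $\cC$. This suffices, since the socle of $Z\otimes M$ is then a direct summand,
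and hence all of $Z\otimes M$.

{\bf Step~1.} Let $Q$ be the injective hull of $N$ in the ind-completion of $\cC$.
Each finite length subobject of $Q$ is the image of a morphism from a subobject of
some $G^{\oplus k}$, and this morphism extends to $G^{\oplus k}$. So $Q$ is the sum
of the images of all morphisms from $G$. As $\dim\Hom(G,Q)=[G:N]$ is finite, $Q$ is
a quotient of some $G^{\oplus k}$ and lies in $\cC$.

{\bf Step~2.} By Step~1, applied to the summands of the socle, each $Z\otimes N$
has an injective hull $Q(Z)$ in $\cC$. The functor $Z'\otimes{}_-$ has an exact
left adjoint, so it preserves injectivity. Hence
\[
Z'\otimes Q(Z)\cong Q(Z'\otimes Z)\oplus C(Z',Z),
\]
for some $C(Z',Z)\in\cC$. Since $\cA$ is semi-simple, $[Z]\mapsto[Q(Z)]$ defines a
linear map $q$ between the real Grothendieck groups. The normalized regular
element $R=\sum_Zr_Z[Z]$, with the sum over all simple $Z$, satisfies $r_Z>0$ and
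$R^2=R$, see \cite[Section~3.3]{EGNO}. We obtain
\[
R\cdot q(R)=q(R)+\sum_{Z,Z'}r_{Z'}r_Z\,[C(Z',Z)].
\]
Multiplying by $R$, we see that $R$ kills the last sum. All terms are
non-negative and $r_{\mathbf{1}}>0$, so all $C(Z',Z)$ vanish.

{\bf Step~3.} Taking $Z=\mathbf{1}$, we find that $Z'\otimes N$ is essential in
$Z'\otimes Q$, for every simple $Z'$. As $M$ is simple, every morphism
$M\to Z'\otimes Q$ factors through $Z'\otimes N$. By adjunction, every morphism
$(Z')^\vee\otimes M\to Q$ factors through $N$. So the same holds for every
morphism $G\to Q$, and Step~1 gives $Q=N$.
\end{proof}

\subsection{The comparison functor preserves semi-simplicity}\label{s4.3}

Set $\gamma=\GK\,V$. Call a finitely generated module {\em negligible} if it has a
finite filtration in which each subquotient is small or has Gelfand--Kirillov
dimension less than $\gamma$. Negligible modules form a Serre subcategory which is
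stable under all $E\otimes{}_-$ and does not contain $V$.

Let $I_1,I_2,I_3$ be primitive ideals with quotients of Gelfand--Kirillov dimension
$\delta$. Consider the category of finitely generated $U/I_1$-modules of
Gelfand--Kirillov dimension at most $\gamma$. Let $\cM(I_1)$ be its quotient by
small modules and $\overline{\cM}(I_1)$ its quotient by negligible modules. Objects
of $\overline{\cM}(I_1)$ have finite length, bounded by the Bernstein multiplicity.
By \eqref{eq1} and Lemma~\ref{lem2}, the tensor product over $U$ descends to
biexact functors
\[
\cA(I_1,I_2)\times\cA(I_2,I_3)\to\cA(I_1,I_3),\qquad
\cA(I_1,I_2)\times\cM(I_2)\to\cM(I_1),
\]
and similarly for $\overline{\cM}$. The unit object $U/I_1$ of $\cA(I_1,I_1)$ is
simple.

Let $Y$ be a simple bimodule with annihilators $I_1$ and $I_2$. By
Lemma~\ref{lem1}, the map $m$ is invertible in $\cA(I_1,I_1)$. So, in addition to
the evaluation $\mathrm{ev}:Y^\vee\otimes_UY\to U/I_2$, we have the morphism
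\[
\mathrm{coev}:U/I_1\longrightarrow T\xrightarrow{\ m^{-1}\ }Y\otimes_UY^\vee.
\]
The map $\mathrm{id}_Y\otimes\mathrm{ev}$ is $m\otimes\mathrm{id}_Y$ followed by
the action of $T$ on $Y$, and likewise for $Y^\vee$. This gives both triangle
identities, so $Y^\vee\otimes_U{}_-$ is left adjoint to $Y\otimes_U{}_-$ on all
our quotient categories. Duals on the other side exist by symmetry. By
Theorem~\ref{thmL}, $\mathrm{ev}$ is a split epimorphism, $\mathrm{coev}$ is a
split monomorphism, and $\cA(I,I)$ is a fusion category. These categories are
studied in \cite{BFO,LO}.

\begin{proposition}\label{prop1}
Let $Y$ be a simple Harish-Chandra bimodule with right annihilator $I$. Denote by
$Y\ast V$ the quotient of $Y\otimes_UV$ by its largest small submodule. Then
$Y\ast V$ is a non-zero semi-simple module of finite length. For every simple $V'$
with $d(V')=\delta$, we have
\begin{equation}\label{eq4}
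[Y\ast V:V']=\dim\Hom_{U\text{-}U}(Y,\cL(V,V')).
\end{equation}
\end{proposition}

\begin{proof}
Let $I_1$ be the left annihilator of $Y$. The object $V$ of $\overline{\cM}(I)$ is
simple, with endomorphism algebra $\mathbb{C}$. By Lemma~\ref{lem3}, the object
$Y^\vee\otimes_UY\otimes_UV$ is semi-simple. Let $\iota$ be a monomorphism into
$Y\otimes_UV$ in $\overline{\cM}(I_1)$. Then $Y^\vee\otimes_U\iota$ splits, and
hence so does $Y\otimes_UY^\vee\otimes_U\iota$. Since $\mathrm{coev}$ splits,
$\iota$ is a retract of the latter morphism, so it splits too. Thus $Y\otimes_UV$
is semi-simple in $\overline{\cM}(I_1)$. It is non-zero there because
$\mathrm{ev}$ splits.

Next, let $N$ be a negligible submodule of $Y\otimes_UV$. The inclusion, viewed in
$\cM(I_1)$, is adjoint to a morphism $Y^\vee\otimes_UN\to V$ in $\cM(I)$. This
morphism is zero, as $V$ is not a subquotient of a negligible module. So $N$ is
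small. It follows that $Y\ast V$ has no non-zero negligible submodules.

If $N$ is a non-zero quotient of $Y\ast V$, then it is a quotient of some
$E\otimes V$. So $V$ embeds into $E^*\otimes N$, and $N$ is not negligible.

Now let $N$ be any submodule of $Y\ast V$. By the first paragraph, there is a
submodule $N'$ such that $N\cap N'$ and $(Y\ast V)/(N+N')$ are negligible. By the
other two paragraphs, both vanish. Thus $Y\ast V$ is semi-simple. It has finite
length since it is finitely generated. Formula \eqref{eq4} follows from \eqref{eq2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{s4.4}

Fix $V'$ with $d(V')=\delta$. A $\fg$-module which is the sum of its components,
all of them small, has no subquotient isomorphic to $L(V')$.

Consider those $U(\fg)$-$U$-bimodules $N$ which satisfy $NI=0$ and are the sum of
their components, each of which is a Harish-Chandra bimodule. Set
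\[
\chi(N)=[N\otimes_UV:L(V')].
\]
For an inclusion $N'\subset N$, the kernel of $N'\otimes_UV\to N\otimes_UV$ is a
quotient of $\Tor_1^{U/I}(N/N',V)$. By Lemma~\ref{lem2}, it has small components.
Hence $\chi$ is additive on short exact sequences. The bimodule $(U/I)/Y_\lambda$
is small, so
\begin{equation}\label{eq5}
[\Delta(V):L(V')]=\chi(\Delta(U/I))=\chi(\Delta(Y_\lambda)).
\end{equation}

For a module $N$ in category $\mathcal{O}$ for $\fg$, with components $N_c$, set
\[
\mathrm{F}(N)=\bigoplus_c\cL(\Delta_\fl(\nu),N_c).
\]
This is a $U(\fg)$-$U$-bimodule, and $\mathrm{F}$ is exact. We have natural maps
\[
\Delta(Y_\mu)\to\mathrm{F}(\Delta(L_\fl(\mu)))\quad\text{and}\quad
\mathrm{F}(\nabla(L_\fl(\mu)))\to\nabla(Y_\mu).
\]
They are isomorphisms, because $\cL(\Delta_\fl(\nu),{}_-)$ commutes with all
$E\otimes{}_-$. Taking images, we get $\mathrm{F}(L(\mu))\cong L(Y_\mu)$. Apply
$\mathrm{F}$ to a composition series of $\Delta(L_\fl(\lambda))$. This gives a
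finite filtration of $\Delta(Y_\lambda)$ with subquotients $L(Y_\mu)$, whence
\begin{equation}\label{eq6}
\chi(\Delta(Y_\lambda))=\sum_\mu\,[\Delta(L_\fl(\lambda)):L(\mu)]\cdot\chi(L(Y_\mu)).
\end{equation}
Every $\mu$ which occurs here satisfies $Y_\mu I=0$.

{\bf Case~1.} Suppose that $Y_\mu$ is small. Then $L(Y_\mu)\otimes_UV$ has small
components, so $\chi(L(Y_\mu))=0$. The corresponding term of \eqref{eq3} vanishes
too, by \eqref{eq1} and \eqref{eq2}.

{\bf Case~2.} Suppose that $Y=Y_\mu$ is not small, so that its right annihilator is
$I$. The functors $\Delta$ and $\nabla$ commute with ${}_-\otimes_UV$. This gives maps
\[
\Delta(Y\otimes_UV)\twoheadrightarrow L(Y)\otimes_UV\longrightarrow
\nabla(Y\otimes_UV)\longrightarrow\nabla(Y\ast V).
\]
The image of the composite is $L(Y\ast V)$. The kernel of the second map has small
components by Lemma~\ref{lem2}. The kernel of the third map has small components
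by the definition of $Y\ast V$. As $Y\ast V$ is semi-simple, we obtain
\[
\chi(L(Y))=[L(Y\ast V):L(V')]=[Y\ast V:V'].
\]

Together with \eqref{eq4}, \eqref{eq5} and \eqref{eq6}, this proves \eqref{eq3}.
Summing over $V'$, we find that the rough length of $\Delta(V)$ equals
\begin{equation}\label{eq7}
\sum_{\mu\,:\,d(Y_\mu)=\delta}[\Delta(L_\fl(\lambda)):L(\mu)]\cdot
\mathrm{length}(Y_\mu\ast V),
\end{equation}
which is finite. \qed

\subsection{Dependence on the inducing module}\label{s4.5}

We write $\FP$ for the Frobenius--Perron dimension in $\cA(I,I)$.

\begin{corollary}\label{cor1}
Let $Y$ run over the simple Harish-Chandra bimodules with right annihilator $I$.
\begin{enumerate}[$($a$)$]
\item\label{cor1a} The length of $Y\ast V$ is at most $\FP(Y^\vee\otimes_UY)$. In
particular, for fixed $\fg$ and $\fp$, the rough length of $\Delta(V)$ is bounded
in terms of $I$.
\item\label{cor1b} Assume that $\cL(V,V)$ has simple socle, for instance, that $V$
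is Kostant positive. Then the modules $Y\ast V$ are simple and pairwise
non-isomorphic. For $Y=Y_\mu$, we have
\[
[\Delta(V):L(Y_\mu\ast V)]=[\Delta(L_\fl(\lambda)):L(\mu)],
\]
and all other multiplicities in the rough structure vanish.
\end{enumerate}
\end{corollary}

\begin{proof}
If $Y$ and $Y'$ have different left annihilators, then $Y\ast V$ and $Y'\ast V$
have no common summand. Otherwise we move $Y'$ to the other side by adjunction,
as is done for projective functors in \cite[Section~5]{MMM}. This gives
\begin{equation}\label{eq8}
\dim\Hom_U(Y\ast V,Y'\ast V)=\sum_Z\,[(Y')^\vee\otimes_UY:Z]\cdot[Z\ast V:V],
\end{equation}
where $Z$ runs over the simple objects of $\cA(I,I)$.

The multiplicity of $V$ in $Z^{\otimes k}\otimes_UV$ is at least $[Z\ast V:V]^k$.
It is at most a constant times $\FP(Z)^k$, since $Z^{\otimes k}$ has at most
$\FP(Z)^k$ simple summands. So $[Z\ast V:V]\leq\FP(Z)$, and \eqref{eq8} with
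$Y'=Y$ gives \eqref{cor1a}.

In \eqref{cor1b}, the socle of $\cL(V,V)$ is $Y_\lambda$, which is the unit object.
By \eqref{eq4}, the right hand side of \eqref{eq8} is then $1$ if $Y\cong Y'$ and
$0$ otherwise. It remains to apply Theorem~\ref{thmA}.
\end{proof}

\begin{corollary}\label{cor2}
The module $\Delta(V)$ is simple if and only if $\Delta(L_\fl(\lambda))$ is simple.
\end{corollary}

\begin{proof}
We first check that $\Delta(V)$ is simple if its rough length is $1$. Let $N$ be a
non-zero proper submodule and $N_0\subset E\otimes V$ its top component. Since $V$
is a quotient of $E^*\otimes N_0$, the module $N_0$ is not small. By
Proposition~\ref{prop1}, a composition series of $E\otimes U/I$ yields a finite
filtration of $E\otimes V$ whose subquotients are small or simple. So $N_0$ has a
simple subquotient $V'$ which is not small. Then $L(V')$ is a subquotient of $N$,
and the rough length is at least $2$.

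In \eqref{eq7}, all lengths are positive and $\mu=\lambda$ contributes $1$. So
$\Delta(V)$ is simple exactly when no other $\mu$ contributes. This condition
depends only on $I$, which is also the annihilator of $L_\fl(\lambda)$.
\end{proof}

\section{All multiplicities for holonomic modules}\label{s5}

\subsection{The recursion}\label{s5.1}

By translation, the regular integral case reduces to the central character of the
trivial module. A simple module with this central character is {\em holonomic} if
its Beilinson--Bernstein localization is. Highest weight modules, Whittaker
modules, Harish-Chandra modules and all simple $\mathfrak{sl}_2$-modules are
examples. Let $\cV$ be the set of isomorphism classes of simple holonomic
$\fl$-modules with the central character of the trivial $\fl$-module.

For $V\in\cV$ and $x\in\tX$, let $V_x$ be the image of $V$ under the translation
equivalence from the weight $0$ to the $\fl$-dominant regular weight $x\cdot0$. Set
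$\Delta(x,V)=\Delta(V_x)$ and $L(x,V)=L(V_x)$. Let $x_{\max}$ be the longest element
of $\tX$. Recall that, for $x\in\tX$ and a simple reflection $s$, either
$xs\in\tX$, or $xs=tx$ for a simple reflection $t\in W_\fl$.

We write $\theta_s$ and $\theta_t$ for the wall-crossing functors of $\fg$ and
$\fl$. If $V\in\cV$ and $\theta_tV\neq0$, then Lemma~\ref{lem4} below, applied to
$\fl$, gives a finite expansion
\[
[\theta_tV]=2[V]+\sum_{V'\in\cV}m_t(V,V')[V'],\qquad m_t(V,V')\in\mathbb{Z}_{\geq0}.
\]
Let $\mathbf{K}$ be the free $\mathbb{Z}[v,v^{-1}]$-module with basis
$\langle x,V\rangle$, where $x\in\tX$ and $V\in\cV$. Define linear operators $b_s$
on $\mathbf{K}$ by
\[
b_s\langle x,V\rangle=
\begin{cases}
\langle xs,V\rangle+v^{-1}\langle x,V\rangle,& xs\in\tX,\ xs>x;\\
\langle xs,V\rangle+v\langle x,V\rangle,& xs\in\tX,\ xs<x;\\
(v+v^{-1})\langle x,V\rangle,& xs=tx\notin\tX,\ \theta_tV=0;\\
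\sum_{V'}m_t(V,V')\langle x,V'\rangle,& xs=tx\notin\tX,\ \theta_tV\neq0.
\end{cases}
\]
Set $c(x_{\max},V)=\langle x_{\max},V\rangle$. For $x\neq x_{\max}$, choose $s$ with
$x<xs\in\tX$, write
\begin{equation}\label{eq9}
b_s\,c(xs,V)=\langle x,V\rangle+\sum_{y>x,\,V'}f_{y,V'}(v)\langle y,V'\rangle,
\end{equation}
and set
\begin{equation}\label{eq10}
c(x,V)=b_s\,c(xs,V)-\sum_{y>x,\,V'}f_{y,V'}(0)\,c(y,V').
\end{equation}
This is modeled on the induction of $W$-graphs due to Howlett and Yin \cite{HY},
and on Vogan's form of the Kazhdan--Lusztig algorithm \cite{Vo}.

\subsection{Formulation of the result}\label{s5.2}

\begin{theorem}\label{thmB}
Let $x\in\tX$ and $V\in\cV$.
\begin{enumerate}[$($a$)$]
\item\label{thmBa} The expansion \eqref{eq9} exists, with
$f_{y,V'}\in\mathbb{Z}_{\geq0}[v]$, and $c(x,V)$ is independent of all choices.
\item\label{thmBb} The module $\Delta(x,V)$ has finite length. The substitution
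$v\mapsto-1$ and $\langle y,V'\rangle\mapsto[\Delta(y,V')]$ sends $c(x,V)$ to
$[L(x,V)]$.
\end{enumerate}
\end{theorem}

The resulting matrix is unitriangular with respect to the finite poset $\tX$. Its
inverse is the matrix of all multiplicities $[\Delta(x,V):L(y,V')]$.

\subsection{Holonomic $D$-modules}\label{s5.3}

We use the functors $f^*$, $f_*$, $f_!$ and $\otimes$ on bounded holonomic complexes
of algebraic $D$-modules, normalized as for constructible sheaves, see \cite{HTT}.
Thus $f^*[k]$ is exact if $f$ is smooth of relative dimension $k$. A complex is
{\em semi-simple} if it is a finite direct sum of shifts of simple holonomic
modules. Mochizuki's decomposition theorem \cite{Mo} says that $f_*$ preserves
semi-simple complexes, for any projective morphism $f$ of smooth varieties. No
regularity is assumed.

Let $\mathbf{G}$, $\mathbf{P}$, $\mathbf{L}$ and $\mathbf{N}$ be the connected groups
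corresponding to $\fg$, $\fp$, $\fl$ and $\fn$, with $\mathbf{G}$ simply connected.
Let $\mathbf{B}_-$ be the Borel subgroup opposite to $\mathfrak{b}$. Set
$\cB=\mathbf{G}/\mathbf{B}_-$ and $\cB_\fl=\mathbf{L}/(\mathbf{L}\cap\mathbf{B}_-)$.
Using \cite{BB}, we identify $D$-modules on these varieties with their global
sections. Let $\pi_s$ be the $\mathbb{P}^1$-fibration of $\cB$ attached to $s$, and set
$\mathrm{B}_s=\pi_s^*\pi_{s*}[1]$. Define $\mathrm{B}_t$ on $\cB_\fl$ in the same way.
These functors preserve semi-simple complexes.

The $\mathbf{P}$-orbits in $\cB$ are $\cB_x=\mathbf{P}x\mathbf{B}_-/\mathbf{B}_-$, for
$x\in\tX$. The closure of $\cB_x$ is the union of all $\cB_y$ with $y\geq x$. Let
$j_x$ be the inclusion of $\cB_x$. The $\mathbf{N}$-orbits in $\cB_x$ are the fibers
of an affine space bundle $q_x:\cB_x\to\cB_\fl$ of rank $n_x=\ell(x_{\max})-\ell(x)$.
It has the section $\sigma_x$ induced by $g\mapsto gx$, for $g\in\mathbf{L}$. The map
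$i=j_{x_{\max}}\sigma_{x_{\max}}$ identifies $\cB_\fl$ with the closed orbit.

Let $\mathcal{D}$ be the category of holonomic complexes on $\cB$ with
$\mathbf{N}$-equivariant cohomology. It is stable under all $\mathrm{B}_s$. The functor
$q_x^*$ is fully faithful, and every $F\in\mathcal{D}$ satisfies
\[
j_x^*F\cong q_x^*F_x[n_x],\qquad\text{where}\quad F_x=\sigma_x^*j_x^*F[-n_x].
\]
We define
\[
\mathrm{ch}\,F=\sum_{x,V,k}[H^{-k}(F_x):V]\,v^k\langle x,V\rangle\in\mathbf{K}.
\]
The simple modules in $\mathcal{D}$ are the intermediate extensions $\mathrm{IC}(x,V)$
of $q_x^*V[n_x]$, for $x\in\tX$ and $V\in\cV$. The support condition for intermediate
extensions gives
\begin{equation}\label{eq11}
\mathrm{ch}\,\mathrm{IC}(x,V)\in\langle x,V\rangle+
\sum_{y>x,\,V'}v\,\mathbb{Z}_{\geq0}[v]\langle y,V'\rangle.
\end{equation}

\subsection{Auxiliary lemmata}\label{s5.4}

\begin{lemma}\label{lem4}
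Let $M$ be a simple holonomic $D$-module on $\cB$. Then $\theta_sM$ has finite length,
its composition factors are holonomic, and
\begin{equation}\label{eq12}
[\theta_sM]=2[M]+[\mathrm{B}_sM].
\end{equation}
If $M$ is a pull-back along $\pi_s$, then $\mathrm{B}_sM\cong M[1]\oplus M[-1]$ and
$\theta_sM=0$. Otherwise $\mathrm{B}_sM$ is a semi-simple module in degree zero and
$\theta_sM\neq0$.
\end{lemma}

\begin{proof}
The first sentence is the usual geometric description of wall-crossing, see
\cite{BeGi}. Namely, let $\Omega$ be the relative canonical bundle of $\pi_s$. Both
sides of \eqref{eq12} equal
\[
[M]+\sum_k(-1)^k[H^k(\cB,M\otimes_{\mathcal{O}_\cB}\Omega)].
\]
For the right hand side, one computes $\pi_{s*}$ by the relative de Rham complex. This
also shows that the cohomology groups above have finite length and holonomic
composition factors. For the left hand side, one filters by line bundles the trivial
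vector bundles which define translation onto and out of the wall.

By adjunction, $H^{\pm1}(\pi_{s*}M)$ can be non-zero only if the simple module $M$ is a
pull-back. In that case, the projection formula gives
$\mathrm{B}_sM\cong M[1]\oplus M[-1]$. The remaining claims follow from the
decomposition theorem and \eqref{eq12}.
\end{proof}

\begin{lemma}\label{lem5}
Let $F\in\mathcal{D}$ and $x\in\tX$. If $xs=tx\notin\tX$, then
$(\mathrm{B}_sF)_x\cong\mathrm{B}_tF_x$. If $x<xs\in\tX$, then
$(\mathrm{B}_sF)_{xs}\cong(\mathrm{B}_sF)_x[1]$, and there is a distinguished triangle,
natural in $F$,
\begin{equation}\label{eq13}
F_x[-1]\longrightarrow(\mathrm{B}_sF)_x\longrightarrow F_{xs}
\xrightarrow{\ \partial\ }F_x.
\end{equation}
\end{lemma}

\begin{proof}
In the first case, $\sigma_x$ maps each fiber of $\pi_t$ isomorphically onto a fiber of
$\pi_s$, and the claim follows by base change.

In the second case, we have $\pi_s\sigma_x=\pi_s\sigma_{xs}$ and $n_{xs}=n_x-1$. This
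gives the isomorphism. Let $p:\mathcal{Z}\to\cB_\fl$ be the pull-back of $\pi_s$ along
$\pi_s\sigma_x$. Then $(\mathrm{B}_sF)_x=p_*(F|_{\mathcal{Z}})[1-n_x]$. If $\alpha$ is
the simple root of $s$, then $x\alpha$ is a root of $\fn$. So $\mathcal{Z}$ is the union
of the section $\sigma_{xs}$ and an $\mathbb{A}^1$-bundle in $\cB_x$ on which $p$ agrees
with $q_x$. The direct image with compact supports of the restriction of $F$ to the open
part is $F_x[n_x-2]$. The restriction to the closed part is $F_{xs}[n_x-1]$. The
triangle of this decomposition is \eqref{eq13}.
\end{proof}

Call a complex {\em good} if it is a direct summand of some
$\mathrm{B}_{s_k}\cdots\mathrm{B}_{s_1}i_*V$, with $V\in\cV$. Good complexes are
semi-simple and lie in $\mathcal{D}$. We have no parity vanishing for a general $V$.
We therefore apply parity to the kernel of the functor which is evaluated at $V$.
For these kernels, the statement is a form of Braden's theorem \cite{Br}.

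\begin{lemma}\label{lem6}
If $F$ is good, then $\mathrm{ch}(\mathrm{B}_sF)=b_s\,\mathrm{ch}\,F$.
\end{lemma}

\begin{proof}
By Lemmata~\ref{lem4} and \ref{lem5}, it is enough to show that all $F_x$ are
semi-simple and that all morphisms $\partial$ in \eqref{eq13} vanish. Both properties
pass to direct summands, so let $F=\mathrm{B}_{s_k}\cdots\mathrm{B}_{s_1}i_*V$.

Lemma~\ref{lem5} holds, with the same proof, on $\cB_\fl\times\cB$, where all
operations are performed in the second factor. Let $K^0$ be the direct image of the
unit for $\otimes$ under the diagonal embedding into $\cB_\fl\times\cB_\fl$. Set
\[
K=\mathrm{B}_{s_k}\cdots\mathrm{B}_{s_1}(\mathrm{id}\times i)_*K^0.
\]
Assign the parity of $a+b$ to the complex $\mathrm{B}_{t_a}\cdots\mathrm{B}_{t_1}K^0[b]$.
These complexes are regular holonomic. Under the Riemann--Hilbert correspondence, they
are the Bott--Samelson parity complexes for the stratification by $\mathbf{L}$-orbits.
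So there are no non-zero morphisms between two of them of different parity, see
\cite[Sections~2 and 4]{JMW}.

We claim that each $K_x$ is a direct sum of such complexes, of parity $k+n_x$. This is
clear for $k=0$. If it holds for $k$, then $\partial:K_{xs}\to K_x$ vanishes, since
$n_{xs}=n_x-1$. So \eqref{eq13} splits, and Lemma~\ref{lem5} gives the claim for $k+1$.
In particular, all morphisms $\partial$ vanish for $K$.

Consider the functor $\Phi=\mathrm{pr}_{2!}(\mathrm{pr}_1^*V\otimes{}_-)$. By base change
and the projection formula, it commutes with the operations $f^*$ and $f_!$ in the
second factor, and with the triangles of open and closed decompositions. Since
$\Phi(K^0)\cong V$, we have $\Phi(K)\cong F$, and $\Phi$ takes \eqref{eq13} for $K$ to
\eqref{eq13} for $F$. Thus $\partial$ vanishes for $F$. Moreover, $F_x\cong\Phi(K_x)$ is
a direct sum of shifts of complexes $\mathrm{B}_{t_a}\cdots\mathrm{B}_{t_1}V$, so it is
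semi-simple.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{s5.5}

We show, by downward induction on $x$, that $\mathrm{IC}(x,V)$ is good and that
\begin{equation}\label{eq14}
\mathrm{ch}\,\mathrm{IC}(x,V)=c(x,V).
\end{equation}
This is clear for $\mathrm{IC}(x_{\max},V)=i_*V$. Let $x<xs\in\tX$. The support of
$\mathrm{IC}(xs,V)$ is not a union of fibers of $\pi_s$. By Lemma~\ref{lem4},
$\mathrm{B}_s\mathrm{IC}(xs,V)$ is therefore a semi-simple module in degree zero. It is
supported on the closure of $\cB_x$, and its restriction to $\cB_x$ is $q_x^*V[n_x]$ by
\eqref{eq13}. Hence
\[
\mathrm{B}_s\mathrm{IC}(xs,V)\cong\mathrm{IC}(x,V)\oplus
\bigoplus_{y>x,\,V'}\mathrm{IC}(y,V')^{\oplus a_{y,V'}}.
\]
So $\mathrm{IC}(x,V)$ is good. Apply $\mathrm{ch}$ and use Lemma~\ref{lem6} and
\eqref{eq11}. This gives \eqref{eq9}, with $f_{y,V'}\in\mathbb{Z}_{\geq0}[v]$ and
$f_{y,V'}(0)=a_{y,V'}$. Comparison with \eqref{eq10} proves \eqref{eq14} and
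Claim~\eqref{thmBa}.

Set $S(x,V)=j_{x!}q_x^*V[n_x]$. The class of any $F\in\mathcal{D}$ is obtained from
$\mathrm{ch}\,F$ by substituting $v\mapsto-1$ and
$\langle y,V'\rangle\mapsto[S(y,V')]$. For Claim~\eqref{thmBb}, it thus remains to show
that $\Delta(x,V)$ has finite length and that
\begin{equation}\label{eq15}
[\Delta(x,V)]=[S(x,V)],\qquad L(x,V)\cong\mathrm{IC}(x,V).
\end{equation}

We again use downward induction. The normal bundle of the closed orbit is trivial, with
fiber $\fg/\fp$. The filtration of $i_*V$ by normal order has subquotients
$\mathrm{Sym}^k(\fg/\fp)\otimes\det(\fg/\fp)\otimes V$. It identifies the global sections
with $\Delta(\det(\fg/\fp)\otimes V)$. The weight of $\det(\fg/\fp)$ is $x_{\max}\cdot0$,
so \eqref{eq15} holds for $x_{\max}$.

Let $x<xs\in\tX$. By the tensor identity, $\theta_s\Delta(M)$ has a finite filtration
with subquotients $\Delta(\theta M)$. Here the $\theta$ are projective functors for $\fl$
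which depend only on the central character of $M$. By \cite{BG}, they are determined by
their values on the projective Verma module. Taking $M=\Delta_\fl(xs\cdot0)$, we find
that they are the identity and the translation from $xs\cdot0$ to $x\cdot0$. Hence
$\Delta(x,V)$ has finite length, by Lemma~\ref{lem4}, and
\[
[\theta_s\Delta(xs,V)]=[\Delta(x,V)]+[\Delta(xs,V)].
\]
On the other hand, Lemma~\ref{lem5} gives $[\mathrm{B}_sS(xs,V)]=[S(x,V)]-[S(xs,V)]$.
Now \eqref{eq12} and induction yield the first formula in \eqref{eq15}.

By \eqref{eq11} and induction, $[\Delta(x,V)]-[\mathrm{IC}(x,V)]$ is then a linear
combination of classes $[L(y,V')]$ with $y>x$. The composition factor $L(x,V)$ of
$\Delta(x,V)$ is not among these, since $V_x$ and $V'_y$ have different central
characters. So it is $\mathrm{IC}(x,V)$. \qed

\subsection{Sanity check and an example}\label{s5.6}

In type $A$, a left cell meets a right cell in at most one element. So, for regular
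integral central character, the unit is the only simple object of $\cA(I,I)$, and
Corollary~\ref{cor1}\eqref{cor1b} applies to every $V$. This recovers the reduction to
category $\mathcal{O}$ from \cite{MS}.

For $\fp=\mathfrak{b}$, the recursion in Subsection~\ref{s5.1} is the Kazhdan--Lusztig
algorithm. For the trivial module $V$, all $\theta_tV$ vanish. For a non-degenerate
Whittaker module, all $\theta_tV$ are non-zero and all $m_t(V,V')$ vanish. These two
cases give the two families of parabolic Kazhdan--Lusztig polynomials, the second in
agreement with \cite{MiSo,Ba,Ro}.

Now let $\fg$ be of type $B_3$, with simple reflections $r,s,t$, where $s$ and $t$
generate $W_\fl$ of type $B_2$ and $rt=tr$. Then $\tX$ consists of the initial subwords
$x_0,\dots,x_5$ of $x_5=rstsr$, and $x_5s=sx_5$. Let $V\in\cV$ satisfy $\theta_sV\neq0$.
Applying $b_r$ and then $b_s$, we get
\begin{align*}
c(x_4,V)&=\langle x_4,V\rangle+v\langle x_5,V\rangle,\\
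c(x_3,V)&=\langle x_3,V\rangle+v\langle x_4,V\rangle+
v\sum_{V'}m_s(V,V')\langle x_5,V'\rangle.
\end{align*}
By Theorem~\ref{thmB}, it follows that
\[
[\Delta(x_3,V)]=[L(x_3,V)]+[L(x_4,V)]+[L(x_5,V)]+\sum_{V'}m_s(V,V')[L(x_5,V')].
\]
Write $L_w=L_\fl(w\cdot0)$. The modules $L_s$ and $L_{ts}$ have the same annihilator, and
\[
[\theta_sL_s]=2[L_s]+[L_e]+[L_{st}],\qquad
[\theta_sL_{ts}]=2[L_{ts}]+[L_t]+[L_{tst}].
\]
Among these simple modules, only $L_e$ is small. So $\Delta(x_3,L_s)$ has rough length
$4$, while $\Delta(x_3,L_{ts})$ has rough length $5$. Thus the rough structure is not
determined by the annihilator. This agrees with Corollary~\ref{cor1}\eqref{cor1b}, since
$L_{ts}$ is Joseph's example of a Kostant negative module, see \cite{Jo}.

\subsection{Problems to extend beyond holonomic modules}\label{s5.7}

Theorem~\ref{thmA} covers all simple modules and all central characters, while
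Theorem~\ref{thmB} is proved only for regular integral ones. For non-holonomic $V$, we do
not determine the multiplicities with $d(V')<d(V)$. The decomposition theorem is not
available in that setting, and, in view of \cite{St}, the modules which form the input of
the recursion need not have finite length.

\end{document}
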